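# Lie isomorphisms of rings without small quotients, and Herstein's problem in all characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a unital ring with no simple quotient of dimension 1 or 4 over its center. We prove that every Lie isomorphism $[A,A]\to[B,B]$, where $B$ is an arbitrary ring, is standard. Nothing is assumed about idempotents, primeness or torsion, and the hypothesis is sharp. We prove the corresponding results modulo centers and for derivations. In particular, we solve Herstein's isomorphism and derivation problems for $[A,A]/Z$ for simple rings of every characteristic, including characteristic 2.

## 1. Introduction

Rings are associative, and Lie maps are only assumed additive. We write $XY$ and $[X,Y]$ for additive spans, and $(X)$ for the ideal generated by $X$. For a Lie ring $S$, put $S'=[S,S]$ and $\overline S=S/Z(S)$. A *Lie ideal* of a ring $A$ is an additive subgroup $S$ with $[S,A]\subseteq S$.

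A Lie map $[A,A]\to B$ is *standard* if it is the restriction of $\psi_1-\psi_2$, where $\psi_1:A\to B$ is a homomorphism, $\psi_2:A\to B$ is an antihomomorphism, and their images annihilate each other. Herstein [11] asked whether the isomorphisms and derivations of $[A,A]$ and $\overline{[A,A]}$, for simple $A$, come from the associative structure.

### Previous results

* For prime rings, Martindale [14] and Brešar [6] treated the full Lie ring $A$. Beidar and Chebotar [4] and Beidar, Brešar, Chebotar and Martindale [2] treated Lie ideals modulo centers, and solved Herstein's problems in characteristic different from 2.
* Bezushchak, Kashuba and Zelmanov [5] removed primeness and torsion hypotheses at the cost of idempotents. They proved that isomorphisms $[A,A]\to[B,B]$ are standard if $1\in A$ is a sum of three orthogonal idempotents $e_i$ that are *full*, meaning $Ae_iA=A$.
* Brešar, Escolano, Peralta and Villena [8] described surjective Lie homomorphisms between unital complex Banach algebras with no quotient $\mathbb C$ or $M_2(\mathbb C)$, when the target is semisimple.
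* For Jordan maps, a theorem requiring neither idempotents nor semiprimeness is due to Brešar and Zelmanov [9]. In characteristic different from 2, Jordan epimorphisms from unital algebras with no commutative quotient are standard.

### New results

The *degree* of a simple ring is $n$ if the ring has dimension $n^2$ over its center, and is $\infty$ if there is no such $n$. Call a simple ring **small** if its degree is at most 2. Call it **exceptional** if it has degree 3 and characteristic 3, or degree 4 and characteristic 2.

For a central idempotent $\varepsilon$ of $A$, let $A^\varepsilon$ be the additive group $A$ with the product
$$a\diamond b=\varepsilon ab-(1-\varepsilon)ba .$$
This ring is isomorphic to $\varepsilon A\times((1-\varepsilon)A)^{op}$ and has the same commutator as $A$.

**Theorem A.** *Let $A$ be a unital ring with no small quotient, let $B$ be any ring, and let $\varphi:[A,A]\to[B,B]$ be a Lie isomorphism. Then $B=B_0\times C$ with $C$ commutative, and $\varphi$ extends to a ring isomorphism $\chi:A^\varepsilon\to B_0$ for some central idempotent $\varepsilon$. In particular, $\varphi$ is standard.*

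*Conversely, if a unital ring $A$ has a small quotient, then there is a ring $R=A\oplus N$, with $N$ a nilpotent ideal, such that $[R,R]$ has a nonstandard automorphism.*

Nilpotent extensions do not change simple quotients. So Theorem A characterizes the unital rings for which the conclusion holds in all nilpotent extensions.

The hypothesis holds for the unital rings of [5], for Azumaya algebras of degree at least 3, and for unital $C^*$-algebras with no irreducible representation of dimension at most 2. It also holds for every ring containing $1/2$ and a solution of $xy-yx=1$.

**Theorem B.** *Let $A$ be a unital ring with no small or exceptional quotient, and let $S$ be a Lie ideal of any ring $B$. Every isomorphism $\overline{[A,A]}\to\overline S$ is induced by a ring isomorphism $\chi$ from some $A^\varepsilon$ onto a direct factor of $B$, with $\chi([A,A])=S'$.*

**Theorem C.** *Let $A$ and $B$ be simple rings, not necessarily unital, of any characteristic. If $A$ is neither small nor exceptional, then every isomorphism $\overline{[A,A]}\to\overline{[B,B]}$ is induced by an isomorphism $A\to B$ or by the negative of an anti-isomorphism.*

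Both exceptional cases must be excluded. Over an algebraically closed field, $\operatorname{Aut}\mathfrak{psl}_3$ has type $G_2$ in characteristic 3, and $\operatorname{Aut}\mathfrak{psl}_4$ has type $C_3$ in characteristic 2 [10, 16].

**Theorem D.** *(i) If $A$ is unital with no small quotient, every Lie derivation from $[A,A]$ into a unital $A$-bimodule extends uniquely to a derivation on $A$.*

*(ii) If $A$ is as in Theorem B or C, every derivation of $\overline{[A,A]}$ is induced by a derivation of $A$.*

To our knowledge, Theorems A, B and D are new in this generality even for complex algebras, and Theorem C is new in characteristic 2. We do not treat skew elements of rings with involution, nonsimple rings without identity, or the prime rings with small quotients covered by [2, 4].

### Method

A Lie isomorphism gives a trilinear "defect", which compares $[xy,z]$ in the two rings. We classify defects with values in arbitrary bimodules. A finiteness argument reduces any obstruction to a single simple bimodule.

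If this bimodule is finite, Wedderburn's theorem supplies idempotents in a quotient of $A$, even when $A$ has none. We then use a Peirce computation modelled on [5, §3]. Otherwise, the ring acting on one side satisfies no polynomial identity, and we use the method of functional identities [3, 7].

We use the classical theorems of Kaplansky, Posner–Rowen and Amitsur–Levitzki [15]. In particular, a simple PI ring is unital of finite degree, and a prime PI ring embeds in a matrix ring over a field. Also, a primitive PI ring that is finitely generated as a ring is finite, by Kaplansky's theorem, the Artin–Tate lemma and the Nullstellensatz.

## 2. The Lie ring $[A,A]$

Throughout, $L=[A,A]$. Call a noncommutative polynomial over $\mathbb Z$ with zero constant term *essential* if it is not an identity of $M_3(k)$ for any field $k$.

**Lemma 2.1.** *If $A$ is unital with no small quotient, or is simple and not small, then the values of every essential polynomial generate $A$ as an ideal.*

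*Proof.* Otherwise some simple quotient satisfies the polynomial, and so has finite degree $n\ge3$. The polynomial is then an identity of $M_n(k)$ for some field $k$: use Wedderburn's theorem if the center is finite, and extension of scalars otherwise. This is a contradiction. ∎

Let $s_n$ be the standard polynomial. A unital ring has no small quotient exactly when the values of $s_4$ generate the unit ideal. In that case it has no exceptional quotient exactly when $3$ and the values of $s_6$ generate the unit ideal, and so do $2$ and the values of $s_8$. Hence our hypotheses pass along unital homomorphisms, and pass to all sufficiently large finitely generated subrings.

**Lemma 2.2.** *(a) (Herstein [12].) If $S$ is a Lie ideal of any ring $A$, then $(S')\subseteq S+SS$ and $[(S'),A]\subseteq S$.*

*(b) If the values of every essential polynomial generate $A$ as an ideal, then $L=L'$ and $A=LL$. Consequently, $[[y,L],L]=0$ implies that $y$ is central.*

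*Proof.* For (a), use $[s,u]a=[s,ua]-u[s,a]$ and $[su,a]=[s,ua]+[u,as]$.

For (b), the words defining the derived series are essential, since $e_{ij}=[e_{ik},e_{kj}]$ for distinct $i,j,k$. Thus $(L')=(L'')=A$. Apply (a) to $L'$ and to $L$. ∎

**Lemma 2.3.** *If $A$ is unital with no small quotient, then $[J^4,A]\subseteq[J,A]'$ for every ideal $J$.*

*Proof.* **Step 1.** *If $U$ is an abelian Lie ideal, then $([U,A])^2=0$.*

For $u,v\in U$, expanding $[u,[v,ab]]=0$ and then replacing $b$ by $cb$ gives
$$[u,a]c[v,b]+[v,a]c[u,b]=0.$$
So $\alpha(u)\beta(v)=-\alpha(v)\beta(u)$ for all operators $\alpha,\beta$ of the form $u\mapsto\sum p_i[a_i,u]q_i$. This class of operators is closed under $\alpha\mapsto\alpha\circ\operatorname{ad}x$. Therefore
$$\alpha([x,u])\beta(v)=-\alpha(v)\beta([x,u])=\alpha(u)\beta([x,v]).$$
In $\alpha([x,[y,u]])\beta(v)$ we may thus move $\operatorname{ad}x$ and $\operatorname{ad}y$ to the second factor in either order. Subtracting gives $\alpha(u)\beta([[x,y],v])=0$. Finally, $([A,[L,U]])=([U,A])$, by Lemma 2.2(b) applied modulo the first ideal.

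**Step 2.** *If $S=[J,A]$ and $S'$ is central, then $J^2=0$.*

Let $d=\operatorname{ad}y$ with $y\in S$, and let $t\in A$, $w\in J$. Both $[t,w]$ and $t[t,w]$ lie in $S$, so $d$ maps them into the center. Hence $[t,d(t)[t,w]]=0$. This has the form
$$d(t)wt^2+p\,wt+q\,w=0$$
with $p,q$ independent of $w$. Replacing $w$ by $wa$ and subtracting the right multiple by $a$ gives $d(t)w[a,t^2]+pw[a,t]=0$. Now replace $w$ by $w[a,t]b$ and compare with the right multiple by $b[a,t]$. We get $d(t)Jc(t,a,b)=0$, where
$$c(t,a,b)=[a,t^2]b[a,t]-[a,t]b[a,t^2].$$
This polynomial (cf. [6]) is essential, since $c(e_{12}+e_{23},e_{11},e_{31})=e_{12}$.

Let $J_t=(c(t,A,A))$, so that $d(t)JJ_t=0$. Apply the same argument to $t+Ts$ in the polynomial ring $A[T]$. The coefficient of $T$ gives $d(s)JJ_t\subseteq d(t)J$. Hence $d(A)JJ_t^2=0$ for all $t$. No maximal ideal contains all the $J_t^2$, so $[S,A]J=0$.

Modulo $([S,A])$, the ideal $J$ is central by Lemma 2.2(b). A central ideal annihilates $L$, and so is zero. Thus $([S,A])=J$, and $J^2=0$.

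**Conclusion.** For arbitrary $J$, put $S=[J,A]$ and $I=([S',A])$. Applying the two steps to quotient rings gives $J^2\subseteq I$ and $I^2\subseteq(S'')$. Now apply Lemma 2.2(a) to $S'$. ∎

The next lemma should be compared with [1], where idempotents are assumed.

**Lemma 2.4.** *If $A$ is a finitely generated unital ring with no small quotient, then $L$ is a finitely generated Lie ring.*

*Proof.* Fix a finite generating set $X$. Let $L_n$ be spanned by the elements $[w,\xi]$, where $\xi\in X$ and $w$ is a word of length at most $n$. It contains the commutator of any two words of total length at most $n$.

Apply Lemma 2.3 to the ideal $(w_1,\dots,w_4)$ of the free product $A*\mathbb Z\langle w_1,\dots,w_4\rangle$, and take multilinear components. For each $\xi\in X$ this gives an identity
$$[w_1w_2w_3w_4,\xi]=\sum\pm[[p,\tilde p],[q,\tilde q]].$$
Here $p,\tilde p,q,\tilde q$ are words in $X$ and the $w_i$. In each summand every $w_i$ occurs once, and both $p$ and $q$ contain some $w_i$. Let $c$ bound the number of letters from $X$ in all these summands.

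Split a word of length $n$ into four parts of length at least $\lfloor n/4\rfloor$, and substitute them for the $w_i$. Its commutator with $\xi$ then lies in $[L_m,L_m]$, where $m=n-\lfloor n/4\rfloor+c$. For large $n$ we have $m<n$. So $L$ is generated by some $L_{n_0}$. ∎

## 3. Defects

In §§3–6, rings and bimodules are unital. For a bimodule $M$, let $Z(M)$ be the set of elements commuting with $A$.

A *cover* is a surjective Lie homomorphism $\pi:\mathfrak g\to L$ with $\mathfrak g$ perfect. It is *central* if its kernel is central. Elements of $\mathfrak g$ act on $M$, and are multiplied in $A$, through $\pi$, which we usually suppress.

A *Lie derivation* is an additive map $D:\mathfrak g\to M$ with $D[x,y]=[Dx,y]+[x,Dy]$. An example is $\operatorname{ad}m:z\mapsto[m,z]$. Since $\mathfrak g$ is perfect:

> **(3.1)** A Lie derivation that maps a generating set of $\mathfrak g$ into $Z(M)$ is zero.

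The Lie ring $\mathfrak g$ acts on Lie derivations by $(a\cdot D)z=[a,Dz]-D[a,z]$. We have
$$a\cdot D=-\operatorname{ad}(Da),\qquad a\cdot\operatorname{ad}m=\operatorname{ad}[a,m].\tag{3.2}$$

A **defect** is a triadditive map $F:\mathfrak g^3\to M$ such that, with $D(x,y)=F(x,y,\cdot)$:

* **(D1)** $D(x,y)=D(y,x)$, and this map is a Lie derivation;
* **(D2)** $a\cdot D(x,y)=D([a,x],y)+D(x,[a,y])$;
* **(D3)** $F(x,y,z)+F(y,z,x)+F(z,x,y)\in Z(M)$.

The basic example, with $M=A$, is
$$F_0(x,y,z)=[xy+yx,z].$$
Since $F_0(e_{12},e_{23},e_{32})=e_{12}$, substituting commutators into $F_0$ gives an essential polynomial.

**Theorem 3.1.** *Let $A$ have no small quotient, and let $\pi:\mathfrak g\to L$ be a central cover. Assume that $\pi$ is injective or that $A$ has no exceptional quotient. Then every defect with values in any bimodule $M$ equals $\lambda F_0$ for a unique $\lambda\in Z(M)$.*

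Uniqueness follows from Lemma 2.1. Existence is proved in §6.

**Lemma 3.2.** *Let $\Xi$ generate $\mathfrak g$. The subbimodule generated by the values of a defect $F$ is generated by the elements $F(\xi_1,\xi_2,\xi_3)$ and $F([\xi_1,\xi_2],\xi_3,\xi_4)$, with $\xi_i\in\Xi$.*

*Proof.* Factor out the subbimodule generated by these elements. We show that $D(x,y)=0$ for monomials $x,y$ of the form $[\xi_1,[\xi_2,\dots]]$, by induction on the total length $|x|+|y|$. This is clear for total length at most 3.

If $|x|,|y|\ge2$, then (D3) and induction give $F(x,y,\Xi)\subseteq Z(M)$, so $D(x,y)=0$ by (3.1). If $|x|=1$ and $y=[\xi,w]$ with $|w|\ge2$, then
$$D(x,y)=\xi\cdot D(x,w)-D([\xi,x],w)=0$$
by induction and the preceding case. ∎

## 4. Defects in the presence of idempotents

Suppose that $1=e_1+e_2+e_3$ is a sum of full orthogonal idempotents. Put $A_{ij}=e_iAe_j$ and $M_{ij}=e_iMe_j$. Call a central cover *adapted* if the groups $A_{ij}$, $i\ne j$, have additive lifts to $\mathfrak g$, with which we identify them, such that
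$$[a,b]=ab\ \text{ in }\mathfrak g\qquad(a\in A_{ij},\ b\in A_{kl},\ l\ne i).\tag{4.1}$$

We call the elements of these six groups *root elements*. The Lie subring of $A$ they generate is a Lie ideal that generates $A$ as a ring, so it equals $L$. Hence the root elements generate $\mathfrak g$.

**Proposition 4.1.** *Every defect on an adapted cover has the form $\lambda F_0$ with $\lambda\in Z(M)$.*

*Proof.* Fullness gives $A_{ij}A_{jk}=A_{ik}$. It also gives cancellation: an element $m\in M_{ij}$ is zero if $mA_{jk}=0$ or $A_{ki}m=0$ for some $k$.

Elements of $Z(M)$ are diagonal, and they vanish if one diagonal component does. Thus $\operatorname{ad}m$ determines the off-diagonal components of $m$. Also, for $i\neq j$, the condition $A_{ij}\cdot\operatorname{ad}m=0$ implies $[A_{ij},m]=0$.

We use (D2), (3.2) and (4.1) throughout. Every statement below also holds after permuting the indices.

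**Step 1: $D(A_{12},A_{12})=0$.** For $a\in A_{13}$, $b\in A_{32}$, $y\in A_{23}$ we have $D(ab,y)=a\cdot D(b,y)$. Hence $D(A_{12},A_{23})\subseteq\operatorname{ad}M$.

For $a,x\in A_{12}$ and $y\in A_{23}$ we have $D(x,ay)=a\cdot D(x,y)$. So $D(A_{12},A_{13})\subseteq\operatorname{ad}(e_1M+Me_2)$. By symmetry it is also contained in $\operatorname{ad}(e_1M+Me_3)$. Therefore
$$D(A_{12},A_{13})\subseteq\operatorname{ad}(M_{11}+M_{12}+M_{13}+M_{22}).\tag{4.2}$$

Next, $D(x,yb)=-b\cdot D(x,y)$ for $x\in A_{12}$, $y\in A_{13}$, $b\in A_{32}$. So every element of $D(A_{12},A_{12})$ is $\operatorname{ad}n$ with $n\in M_{12}+M_{32}$. It is killed by $A_{13}$, so $n\in M_{12}$.

Write $e_1=\sum u_sv_s$ with $u_s\in A_{13}$, $v_s\in A_{31}$, and put $h=\sum[u_s,v_s]\in\mathfrak g$. By the Jacobi identity, $h$ acts as the identity on $A_{12}\subseteq\mathfrak g$. Thus $h\cdot\operatorname{ad}n=2\operatorname{ad}n$. But $[h,n]=n$, so $\operatorname{ad}n=0$.

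**Step 2: $D(A_{12},A_{13})=D(A_{21},A_{31})=0$.** Take $\operatorname{ad}m\in D(A_{12},A_{13})$ with $m$ as in (4.2). By Step 1 it is killed by $A_{23}$, $A_{32}$ and $A_{13}$. These conditions give, respectively, $m_{12}=m_{22}=0$, $m_{13}=0$ and $m_{11}=0$. The second assertion follows by left–right symmetry, that is, by passing to $A^{op}$ and $-\pi$.

**Step 3: construction of $\lambda$.** Let $x\in A_{12}$, $y\in A_{23}$ and $D(x,y)=\operatorname{ad}m$. By Step 2, $m$ commutes with $A_{12}$ and $A_{23}$. Hence $m=m_{13}+m_0$, where $m_0$ is diagonal and commutes with $A_{12}$ and $A_{23}$. By cancellation, $m_0$ commutes with each $A_{ii}$, and then with $A_{21}$ and $A_{32}$. So $m_0$ is central.

Consequently, for distinct $i,j,k$,
$$D(x,y)=\operatorname{ad}g(x,y)\qquad(x\in A_{ij},\ y\in A_{jk})$$
with a unique $g(x,y)\in M_{ik}$.

For $b\in A_{kj}$, applying $y$ to $D(x,b)=0$ gives $D(x,[b,y])=-D(xy,b)$. The left side is $b\cdot D(x,y)$. This and the symmetric computation give
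$$g(x,y)b=g(xy,b),\qquad a\,g(x,y)=g(a,xy)\quad(a\in A_{ji}).$$
By cancellation, $\gamma(\sum x_sy_s)=\sum g(x_s,y_s)$ defines additive maps $\gamma:A_{ik}\to M_{ik}$. The two relations become
$$\gamma(x)y=\gamma(xy)=x\gamma(y)\qquad(x\in A_{ij},\ y\in A_{jk}).$$

Write $e_i=\sum u_sv_s$ with $u_s\in A_{ij}$, $v_s\in A_{ji}$, and put $\lambda_i=\sum\gamma(u_s)v_s$. For $w\in A_{ik}$ we get $\gamma(w)=\sum\gamma(u_s)v_sw=\lambda_iw$. The same formula follows on $A_{ij}=A_{ik}A_{kj}$. Now $\lambda_ixy=x\lambda_jy$ gives $\lambda_ix=x\lambda_j$. So $\lambda=\lambda_1+\lambda_2+\lambda_3$ is central.

**Step 4: $F=\lambda F_0$.** Replace $F$ by $F-\lambda F_0$. Then $D$ vanishes on every pair of root elements except possibly the opposite pairs, those in $A_{ij}\times A_{ji}$. For an opposite pair $x,y$, (D3) shows that $D(x,y)$ has central values on the other four root groups. These generate $\mathfrak g$, so $D(x,y)=0$.

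For root elements $a,x,y$ we now have $D([a,x],y)=-D(x,[a,y])$. This is zero if $a$ is not opposite to $y$. Interchanging $a$ and $x$ covers the case where $x$ is not opposite to $y$. If both are opposite to $y$, then $[a,x]=0$. Lemma 3.2 gives $F=0$. ∎

We recall the universal central extension of a perfect Lie ring $L$ [13]. It is the quotient of $\Lambda^2_{\mathbb Z}L$ by the Jacobi relations, and it maps onto every perfect central extension of $L$. Derivations of $L$ lift to it uniquely, by the Leibniz rule. The next weight argument follows the pattern of [13].

**Lemma 4.2.** *Suppose that, modulo a nilpotent ideal, $A$ is a finite product of matrix rings of size at least 3 over fields of characteristic $p>0$. Then $1$ is a sum of three full orthogonal idempotents. If no factor is exceptional, the universal central extension $\mathfrak u$ of $L$ is adapted.*

*Proof.* Lift the diagonal matrix units to orthogonal idempotents $f_1,\dots,f_n$ with sum 1. The indices fall into blocks, one for each factor. Group the $f_i$ into three sums $e_1,e_2,e_3$, each meeting every block. These idempotents are full.

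Give $f_iAf_j$ the degree $\omega_i-\omega_j\in\mathbb Z^n$. Then $L$, $\mathfrak u$ and the central kernel $C$ of $\mathfrak u\to L$ are graded. If $i,j$ lie in the same block, then $f_i$ and $f_j$ are equivalent, so $f_i-f_j\in L$. This element acts on $\mathfrak u_\gamma$ by $\gamma_i-\gamma_j$. Since $C$ is a $p$-group, $C_\gamma\ne0$ forces $\gamma$ to be constant modulo $p$ on each block.

Up to order and sign, the nonzero entries of a nonzero degree of $\mathfrak u$ are
$$(1,-1),\quad(2,-1,-1),\quad(1,1,-1,-1)\quad\text{or}\quad(2,-2).$$
If $C_\gamma\ne0$, a block containing an entry $\pm1$ has no zero entry. So the first pattern is impossible. The second forces a block of size 3 and $p=3$, and the third forces a block of size 4 and $p=2$. Both are excluded. Hence $\mathfrak u_\gamma=C_\gamma=0$ for the second and third patterns.

Finally, $\mathfrak u_{2\omega_i-2\omega_j}$ is spanned by brackets $[x,y]$ with $x,y$ of degree $\omega_i-\omega_j$. Choose $k\ne i,j$ in the block of $i$. Write $y$ as a sum of brackets of elements of degrees $\omega_i-\omega_k$ and $\omega_k-\omega_j$. The Jacobi identity and the vanishing just proved give $[x,y]=0$.

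Thus $C=C_0$. In the coarser grading defined by $e_1,e_2,e_3$, the map $\mathfrak u\to L$ is therefore bijective in every nonzero degree. This gives (4.1). ∎

## 5. Defects in large degree

We need bimodule versions of some basic results on functional identities [3, 7], and include their proofs.

For $t\in A$, let $I_t$ be the ideal generated by all elements
$$\sum_\sigma\operatorname{sgn}(\sigma)\,t^{\sigma(0)}y_1t^{\sigma(1)}\cdots y_{12}t^{\sigma(12)},$$
where $y_i\in A$ and $\sigma$ permutes $\{0,\dots,12\}$. The Capelli polynomial is multilinear and alternating. So, given $c\in I_t$ and $0\le r\le12$, there are $a_s,b_s\in A$ with
$$\sum_sa_st^qb_s=\delta_{qr}c\qquad(0\le q\le12).\tag{5.1}$$

Let $K$ be an ideal and put $X=[t,K]$. This set is stable under left and right multiplication by $t$. We consider variables $x_1,\dots,x_n$ with $n\le6$. Each $x_j$ ranges over a set $X_j$ equipped with a map to $A$ whose image contains $X$; we suppress this map.

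Functions take values in $M$ and need not be additive. A function such as $f_j$ or $p_{ji}$ does not depend on the variables named in its subscript.

**Lemma 5.1.** *Suppose that $I_tKm=0$ implies $m=0$ for $m\in M$. If $\sum_j(x_jf_j+tx_jg_j)=0$ identically, then all $f_j$ and $g_j$ vanish. The left–right mirror statement also holds.*

*Proof.* First let every $X_j$ equal $X$. Let $l_0$ be left multiplication of a function by $t$, and let $l_j$ be the substitution $x_j\mapsto tx_j$. These operators commute, and $l_0-l_j$ kills the $j$th summand.

Apply $\prod_{j\ge2}(l_0-l_j)$ and put $x_1=[t,y]$ with $y\in K$. We obtain
$$\sum_{q\le n+1}t^qy\,h^{(q)}=0,$$
where the $h^{(q)}$ are independent of $y$ and $h^{(n+1)}=g_1$. Replace $y$ by $b_sy$, multiply on the left by $a_s$, and sum. By (5.1), $I_tKg_1=0$, so $g_1=0$. Then $h^{(n)}=f_1$, and the same argument gives $f_1=0$. The other indices are treated alike.

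In general, use induction on $n$ and on the number of $j$ with $X_j\ne X$. If $X_1\ne X$, restrict $x_1$ to a copy of $X$ to get $f_1=g_1=0$. For each fixed $x_1\in X_1$, what remains is an identity in $n-1$ variables. ∎

**Proposition 5.2.** *Let $Q$ be an ideal with $MQ=0$, and suppose that $I_tQm=0$ implies $m=0$. Then every defect on any cover, with values in $M$, is zero.*

*Proof.* The hypotheses give $Z(M)=0$. Put $\mathfrak s=\pi^{-1}(Q)$, so that $[s,m]=sm$ for $s\in\mathfrak s$. If a Lie derivation $D$ vanishes on $\mathfrak s$, then $sDz=D[s,z]=0$, so $D=0$ by Lemma 5.1.

Let $C_n$ be the statement that $D(x,y)=0$ whenever at least $n$ of the arguments $x,y$ lie in $\mathfrak s'$. The statement $C_3$ is vacuous. We show that $C_n$ implies $C_{n-1}$ for $n=3,2,1$.

In (D3), take $z=[s_1,s_2]$ and $n-1$ of the arguments $x,y$ to be commutators of independent variables in $\mathfrak s$. Keep the remaining arguments fixed. A term whose last argument is fixed vanishes by $C_n$. Expand the other terms using the derivation rule. This gives an identity as in Lemma 5.1, in $2n$ variables, in which the coefficient of $s_1$ is $D(x,y)s_2$. Hence $D(x,y)$ vanishes on $\mathfrak s$, and so is zero. ∎

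For the rest of this section, take $K=A$ and assume:

> **(H)** $A$ is an algebra over a field $k$, $M$ is an injective $A\otimes_kA^{op}$-module, and each of $I_tm=0$ and $mI_t=0$ implies $m=0$.

Then $M$ is also injective as a left $A$-module, because $A\otimes_kA^{op}$ is free over $A$.

**Lemma 5.3.** *If $\nu=\sum_j(x_jf_j-g_jx_j)$ has values in $Z(M)$, then $\nu=0$. Moreover, there are functions $p_{ji}$ and $Z(M)$-valued functions $\lambda_j$ with*
$$f_j=\sum_{i\ne j}p_{ji}x_i+\lambda_j,\qquad g_i=\sum_{j\ne i}x_jp_{ji}+\lambda_i .$$

*Proof.* First let every $X_j$ equal $X$. Define $r_0,r_j$ like $l_0,l_j$, using right multiplication. Applying $\prod_j(l_0-l_j)(r_0-r_j)$ gives $\sum_{q\le2n}\nu^{(q)}t^q=0$, with central coefficients and $\nu^{(2n)}=\nu$. By (5.1), $\nu=0$.

Now apply $\prod_{j\ge2}(l_0-l_j)$ to the original identity, put $x_1=[t,y]$, and use (5.1) as before. For each $c\in I_t$ we obtain
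$$cyf_1=\alpha(c)y+\beta(c)yt+\sum_{i\ge2}\gamma_i(c,y)x_i\qquad(y\in A),$$
where dependence on $x_2,\dots,x_n$ is suppressed and $\alpha,\beta$ do not depend on $y$.

By the mirror form of Lemma 5.1, these coefficients are uniquely determined by $c$. It follows that $\alpha$ and $\beta$ are bimodule maps $I_t\to M$, and that $\gamma_i(\cdot,1)$ is a left module map. By injectivity,
$$\alpha(c)=c\lambda_1,\qquad\beta(c)=c\mu_1,\qquad\gamma_i(c,1)=cp_{1i},$$
with $\lambda_1,\mu_1$ central. Set $y=1$ and cancel $I_t$. Doing this for every index gives
$$f_j=\lambda_j+\mu_jt+\sum_{i\ne j}p_{ji}x_i .$$
Substitute into the original identity. The mirror form of Lemma 5.1 gives $\mu_j=0$ and the formula for $g_i$.

For general $X_j$, use the same induction as in Lemma 5.1. Restricting $x_1$ to a copy of $X$ gives the required formulas for $f_1$ and $g_1$. Then, for each fixed $x_1\in X_1$,
$$\nu=\sum_{j\ge2}\big(x_j(f_j-p_{j1}x_1)-(g_j-x_1p_{1j})x_j\big),$$
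and the case of $n-1$ variables finishes the proof. ∎

A *quasi-polynomial* is a sum $\sum_w\lambda_ww$. Here $w$ runs over the words in distinct variables, including the empty word 1, and $\lambda_w$ is a $Z(M)$-valued function of the variables absent from $w$. By Lemmas 5.3 and 5.1 and induction, a quasi-polynomial in at most six variables determines its coefficients.

**Lemma 5.4.** *If $\sum_j[x_j,f_j]$ has values in $Z(M)$, then every $f_j$ is a quasi-polynomial.*

*Proof.* Put $p_j=f_j$, and write $\equiv$ for congruence modulo $Z(M)$. Suppose that $\sum_jx_jp_{jw}\equiv\sum_ip_{wi}x_i$ for all words $w$ in distinct indices of some length $r$. This is the hypothesis when $r=0$. Lemma 5.3 supplies functions $p_{jwi}$ with
$$p_{jw}\equiv\sum_ip_{jwi}x_i,\qquad p_{wi}\equiv\sum_jx_jp_{jwi}.$$
So the supposition holds for length $r+1$. For words of length $n$ the sums are empty, and $p_w$ is central. Back substitution proves the lemma. ∎

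**Proposition 5.5.** *Under (H), every defect on any cover has the form $\lambda F_0$ with $\lambda\in Z(M)$.*

*Proof.* **Step 1: every $D(x,y)$ is inner.** Substitute $[x_1,x_2]$, $[x_3,x_4]$, $[x_5,x_6]$ into (D3), and expand the last argument of each term by the derivation rule. Lemma 5.4 shows that $E=D([x_1,x_2],[x_3,x_4])$ has the form
$$Ez=\sum_{a,b}\lambda_{a,b}\,azb+\sum_c\mu_c(z)\,c .$$
Here $a,b,c$ are words in $x_1,\dots,x_4$, and the coefficients are central.

Compare coefficients in the six-variable identity $E[z,w]=[Ez,w]+[z,Ew]$.

* The word $azwb$, with $a\ne1$ and $b\ne1$, gives $\lambda_{a,b}=0$.
* The word $zcw$, with $c\ne1$, gives $\lambda_{1,c}=-\lambda_{c,1}$.
* The word $zw$ gives $\lambda_{1,1}=2\lambda_{1,1}$, so $\lambda_{1,1}=0$.
* The word $cw$, with $c\ne1$, gives $\mu_c=0$.

So $E-\operatorname{ad}\sum_c\lambda_{c,1}c$ has central values, and vanishes by (3.1). Since $\mathfrak g$ is perfect, we can write $D(x,y)=\operatorname{ad}g(x,y)$ for all $x,y$. The element $g(x,y)$ is unique modulo $Z(M)$, by Lemma 5.3 with $n=1$.

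**Step 2: the form of $g$.** Apply Lemma 5.4 to (D3) again, now in three variables. Together with the symmetry of $D$, it gives
$$g(x,y)\equiv\lambda(xy+yx)+\mu(x)y+\mu(y)x .$$
Biadditivity of $D$ and uniqueness of coefficients show that $\mu$ is additive. Condition (D2) gives $\mu([a,x])y+\mu([a,y])x\equiv0$. Thus $\mu$ vanishes on commutators, so $\mu=0$. ∎

## 6. Proof of Theorem 3.1

### Reduction to a simple bimodule

Let $A_0$ range over the sufficiently large finitely generated subrings of $A$. The Lie rings $(\pi^{-1}[A_0,A_0])'$ are central covers satisfying the hypotheses of the theorem, and their directed union is $\mathfrak g$. If the theorem holds for each $A_0$, the resulting elements $\lambda$ agree by uniqueness, and their common value commutes with $A$. So we may assume that $A$ is finitely generated.

By Lemma 2.4, $L$ is finitely generated. So is $\mathfrak g$, because lifts of generators generate a perfect central extension. By Lemma 3.2, the values of the defect $(F,F_0)$ generate a finitely generated subbimodule $M_1$ of $M\oplus A$. The projection $M_1\to A$ is onto by Lemma 2.1. If it is injective, then $M_1$ is the graph of a bimodule map $A\to M$, and $F=\lambda F_0$.

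Suppose it is not injective. The bimodule $A$ is finitely presented, with generator 1 and relations $\xi1=1\xi$ for the ring generators $\xi$. So the kernel is finitely generated and has a maximal subbimodule. Factor this out and change notation. We obtain an exact sequence
$$0\to N\to M\xrightarrow{\ q\ }A\to0$$
with $N$ simple, and a defect $F$ whose values generate $M$ and which satisfies $qF=F_0$.

It now suffices to find a bimodule map $f:M\to\widetilde M$ such that
$$f|_N\text{ is injective},\qquad fF=\lambda F_0\ \text{ for some }\lambda\in Z(\widetilde M).\tag{6.1}$$
Indeed, $f$ and $\lambda q$ then agree on generators of $M$. So $f(N)=0$, a contradiction.

Let $P$ and $Q$ be the left and right annihilators of $N$. They are prime ideals. If $A/P$ is not PI, then $I_t\not\subseteq P$ for some $t$.

We also use the following observation and its mirror image. If $N$ is essential in a bimodule $\widetilde M$, and $J\not\subseteq P$ is an ideal, then
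$$\{m\in\widetilde M:Jm=0\}=0,\tag{6.2}$$
because this subbimodule does not contain $N$.

Fix $m_0\in M$ with $q(m_0)=1$. Up to left–right symmetry, the following three cases are exhaustive.

### Case 1: $A/P$ is not PI, and $Q\not\subseteq P$

Since $M=m_0A\oplus N$, the subbimodule $MQ=m_0Q$ meets $N$ trivially. Enlarge it to a subbimodule maximal with this property, and let $\widetilde M$ be the quotient. Then $N$ is essential in $\widetilde M$, and $\widetilde MQ=0$.

Choose $t$ with $I_t\not\subseteq P$, so that $I_tQ\not\subseteq P$. By (6.2) and Proposition 5.2, (6.1) holds with $\lambda=0$.

### Case 2: $A/P$ is not PI, and $P=Q$

The simple bimodule $N$ is a vector space over a prime field $k$. The exact sequence splits additively, so $N$ embeds in $M\otimes k$. Let $\widetilde M$ be the injective hull of $N$ as a bimodule over the $k$-algebra $A\otimes k$, and extend $N\to\widetilde M$ to $M\otimes k$.

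Extend $F$ linearly to the cover $\mathfrak g\otimes k$ of $[A\otimes k,A\otimes k]$. By (6.2), condition (H) holds for a suitable $t$. Proposition 5.5 gives (6.1).

### Case 3: $A/P$ and $A/Q$ are both PI

These rings embed in matrix rings over fields of the same characteristic. They are both $\mathbb F_p$-algebras or both torsion-free. By flatness, $A/P\otimes(A/Q)^{op}$ therefore embeds in a matrix ring over a commutative ring. It is thus a finitely generated PI ring, so its simple module $N$ is finite.

Put $K=P\cap Q$. By Wedderburn's theorems, $A/K$ is a product of at most two matrix rings over finite fields of the same characteristic. Their sizes are at least 3.

The derivation $a\mapsto[a,m_0]\in N$ vanishes on $K^2$. Hence $K^2m_0=m_0K^2$ is a subbimodule meeting $N$ trivially. Let $\widetilde M$ be the quotient by it. This bimodule is killed by $K^2$ on both sides. From now on, regard $F$ as having values in $\widetilde M$.

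The ideal $\mathfrak s=\pi^{-1}(K^2)$ acts trivially on $\widetilde M$, so every Lie derivation into $\widetilde M$ vanishes on $\mathfrak s'$. By (D3) and (3.1), $D(\mathfrak s',\mathfrak s')=0$. For $a,x\in\mathfrak s'$ and $y\in\mathfrak g$, (D2) and (3.2) give
$$D([a,x],y)=-D(x,[a,y])=0.$$
Thus $F$ factors through $\mathfrak g/\mathfrak s''$ in each variable.

Put $I=K^{32}$ and $A_1=A/I$. Two applications of Lemma 2.3 give
$$[I,A]\subseteq\pi(\mathfrak s'').\tag{6.3}$$
Choose $e_1,e_2,e_3\in A_1$ as in Lemma 4.2. By Proposition 4.1, it remains to view $F$ as a defect on an adapted cover of $[A_1,A_1]$.

*Suppose that $\pi$ is injective.* By (6.3), $F$ is defined on the central cover $L/[I,A]$. For $a,b\in A_1$, let $\{a,b\}$ be the class of the commutator of any lifts to $A$. Lift each off-diagonal element $a\in e_iA_1e_j$ to $\{e_i,a\}$. The bracket of the lifts of $a$ and $b$ is $\{a,b\}$. So the identity
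$$\{e_ia,b\}=\{e_i,ab\}+\{a,be_i\}$$
gives (4.1).

*Suppose that $A$ has no exceptional quotient.* Put $\mathfrak k=\pi^{-1}(I)$. By (6.3), $[\mathfrak g,\mathfrak k]\subseteq\mathfrak s''+\ker\pi$. Since $\mathfrak g$ is perfect,
$$[\mathfrak g,\mathfrak k]\subseteq[\mathfrak g,[\mathfrak g,\mathfrak k]]\subseteq\mathfrak s''.$$
So $F$ is defined on the central cover $\mathfrak g/[\mathfrak g,\mathfrak k]$ of $[A_1,A_1]$. Pull it back along the surjection from the universal central extension, which is adapted by Lemma 4.2.

This proves (6.1) in every case, and with it Theorem 3.1. ∎

## 7. From defects to isomorphisms

**Lemma 7.1.** *Let $\Gamma$ be a perfect Lie subring of an associative ring, with $[\Gamma\Gamma,\Gamma]\subseteq\Gamma$. Then $H=\Gamma\Gamma$ is a subring containing $\Gamma$.*

*Proof.* Perfectness gives $\Gamma\subseteq H$. The map $\theta(x,y,z)=xyz+H$ on $\Gamma^3$ is symmetric. Since $[v,xy]z\in H$ for $v\in\Gamma$, the operator $\operatorname{ad}v$ can be moved from any argument of $\theta$ to any other, with a change of sign. Hence
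$$\theta([v,[w,x]],y,z)=\theta(x,[v,y],[w,z])=\theta([w,[v,x]],y,z).$$
So $\theta([[v,w],x],y,z)=0$, and $\theta=0$ by perfectness. ∎

### Proof of Theorem B and of the first part of Theorem A

**The data.** We first construct:

* a central cover $\pi:\mathfrak g\to L$;
* a Lie homomorphism $\psi:\mathfrak g\to B$ with central kernel, whose image is a Lie ideal;
* a Lie homomorphism $\rho:B\to\operatorname{Der}\mathfrak g$ with $\rho(\psi x)=\operatorname{ad}x$ and $\psi(\rho(b)z)=[b,\psi z]$.

For Theorem A, take $\mathfrak g=L$, $\psi=\varphi$ and $\rho(b)=\varphi^{-1}\circ\operatorname{ad}b\circ\varphi$.

For Theorem B, identify $\overline L$ with $\overline S$. This Lie ring is perfect, so $S=S'+Z(S)$, and $S'$ is a perfect Lie ideal. Let $\mathfrak g$ be the universal central extension of $\overline L$, with its surjections $\pi$ onto $L$ and $\psi$ onto $S'$. Let $\rho(b)$ be the lift of the derivation that $b$ induces on $\overline S$. The derivation $z\mapsto\psi(\rho(b)z)-[b,\psi z]$ has values in $Z(S)$, so it is zero.

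**The defect.** In both cases, put
$$F(x,y,z)=\pi\big(\rho(\psi x\,\psi y)z\big)-[\pi x\,\pi y,\pi z]\in A.\tag{7.1}$$
Symmetry in $x,y$ follows from $\rho([\psi x,\psi y])=\operatorname{ad}[x,y]$. Each of the two terms is a Lie derivation in $z$ and satisfies (D2). Finally, $[ab,c]+[bc,a]+[ca,b]=0$ in both rings. So the cyclic sum of $F$ lies in $\pi(\ker\psi)\subseteq Z(A)$.

Thus $F$ is a defect, and Theorem 3.1 gives $F=\mu F_0$ with $\mu\in Z(A)$.

Put $\varepsilon=1+\mu$ and $a\diamond b=ab+\mu(ab+ba)$. In the possibly nonassociative ring $(A,\diamond)\times B$, consider the perfect Lie subring
$$\Gamma=\{(\pi x,\psi x):x\in\mathfrak g\}.$$
The equation $F=\mu F_0$ gives $[\Gamma\Gamma,\Gamma]\subseteq\Gamma$.

If $h\in\Gamma\Gamma$ has a zero coordinate, then so does every element of $[h,\Gamma]$. Such elements of $\Gamma$ are central in $\Gamma$. By perfectness:

> **(7.2)** An element of $\Gamma\Gamma$ with a zero coordinate commutes with $\Gamma$.

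**The element $\varepsilon$ is idempotent.** Direct expansion gives
$$(a\diamond b)\diamond c-a\diamond(b\diamond c)=\mu(1+\mu)[b,[a,c]].$$
For $X,Y,W\in\Gamma$, put $U=[Y,X]$ and $V=[Y,W]$. Then $UY=[Y,XY]$ and $YV=[Y,YW]$ lie in $\Gamma$. So $(UY)V-U(YV)$ lies in $\Gamma\Gamma$, and its second coordinate is zero. By (7.2),
$$\mu(1+\mu)\,\big[[y,[[y,x],[y,w]]],z\big]=0\qquad(x,y,w,z\in L).$$

Substituting commutators into this bracket gives an essential polynomial. To see this, take $z=e_{32}$ in $M_3(k)$.

* For $(x,y,w)=(e_{12},\,e_{11}-e_{33},\,e_{23})$, the value is $2e_{12}$.
* For $(x,y,w)=(e_{21},\,e_{12}+e_{23},\,e_{11}-e_{22})$, the value is $3e_{12}$.

All these arguments are commutators, and at least one of the two values is nonzero. Lemma 2.1 now gives $\mu(1+\mu)=0$. Thus $\varepsilon$ is idempotent, and $(A,\diamond)=A^\varepsilon$ is associative.

**The isomorphism.** By Lemma 7.1, $H=\Gamma\Gamma$ is a subring of $A^\varepsilon\times B$. Its first projection is onto, by Lemma 2.2(b) for $A^\varepsilon$. Its second projection is $B_0=\psi(\mathfrak g)\psi(\mathfrak g)$, which is an ideal of $B$ by Lemma 2.2(a).

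Let $N_1,N_2$ be the kernels of the two projections. By (7.2) they are central ideals of $H$. They therefore annihilate $[H,H]\supseteq\Gamma$, and so
$$N_iH=HN_i=0.\tag{7.3}$$
Choose $e\in H$ above the identity of $A^\varepsilon$. Then $eh-h\in N_1$, so $(eh-h)H=0$ for all $h\in H$. Since $H=HH$, the element $e$ is a left identity of $H$. By (7.3), $N_1=N_2=0$.

Thus $H$ is the graph of a ring isomorphism $\chi:A^\varepsilon\to B_0$ with $\chi\pi=\psi$. The ideal $B_0$ has an identity, so $B=B_0\times C$. This proves Theorem B.

In Theorem A, $[B,B]\subseteq B_0$, so $C$ is commutative. The maps $\psi_1(a)=\chi(\varepsilon a)$ and $\psi_2(a)=-\chi((1-\varepsilon)a)$ show that $\varphi$ is standard. ∎

### Proof of Theorem C

If $A$ is unital, apply Theorem B. Otherwise $A$ is not PI. With Theorem D in mind, we treat both $R=A$ and $R=A\oplus A\delta$, where $\delta$ is central and $\delta^2=0$. In the second case we take $B=R$.

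The ring $R$ has zero left and right annihilators, and the values of every essential polynomial generate it as an ideal. So Lemma 2.2(b) applies to $R$. Given an isomorphism $\overline{[R,R]}\to\overline{[B,B]}$, construct $\mathfrak g,\pi,\psi,\rho$ and $F$ as for Theorem B.

Let $k$ be the prime field of $A$, let $R^1=k\oplus R$, and let $M$ be the injective hull of the $R^1$-bimodule $R$. For some $t\in A$, the ideal $I_t$ of $R^1$ contains a nonzero element of $A$, and hence contains $R$. So (H) holds, and Proposition 5.5 gives $F=\mu F_0$ with $\mu\in Z(M)$.

The values of $F_0$ generate $R$, and the values of $F$ lie in $R$. Hence $\mu R\subseteq R$. Thus $\mu$ acts as an element of the centroid of $R$, its ring of bimodule endomorphisms.

The preceding proof now applies up to (7.3), with $\varepsilon$ an idempotent of the centroid. We have $B_0=B$, by simplicity of $B$ or by Lemma 2.2(b). Both $R^\varepsilon$ and $B$ have zero annihilator, so $H$ does too. Therefore $N_1=N_2=0$, and $H$ is the graph of an isomorphism $\chi:R^\varepsilon\to B$ with $\chi\pi=\psi$.

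When $R=A$, the centroid is a field, so $\varepsilon$ is 0 or 1. ∎

### Proof of Theorem D

In (i), let $d:L\to M$ be the Lie derivation, and let $R=A\oplus M$ with $M^2=0$. This ring has no small quotient, and $[R,R]=L\oplus[A,M]$. Since $L$ is perfect, $d(L)\subseteq[A,M]$. So $x+m\mapsto x+m+d(x)$ is an automorphism of $[R,R]$.

In (ii), let $M=A\delta$ and $R=A\oplus M$. A derivation $d$ of $\overline L$ gives the automorphism $1+\delta d$ of $\overline{[R,R]}=\overline L\oplus\overline L\delta$.

In both cases, the preceding proofs give an isomorphism $\chi:R^\varepsilon\to R$ with $\chi\pi=\psi$. Moreover $\psi\equiv\pi$ modulo $M$. In (ii), this congruence holds at first modulo $M+Z(R)$, and then modulo $M$ because $\mathfrak g$ is perfect.

By (7.1), $F$ therefore has values in $M$, so $\mu R\subseteq M$. Hence $\mu^2=0$. Since $\mu^2=-\mu$, we get $\mu=0$, and $\chi$ is an automorphism of $R$.

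As $L$ generates $A$, the map $a\mapsto\chi(a)-a$ sends $A$ into $M$. It is the required derivation. Uniqueness in (i) also follows because $L$ generates $A$. ∎

## 8. The converse in Theorem A

**A quotient of degree 1.** Suppose that $A$ maps onto a field $k$. Let $N_1$ be the free nonunital $k$-algebra on $a,b$ modulo words of length 3. Let $N_2$ be the free nonunital $k$-algebra on $c,d$ modulo words of length 5. Put $N=N_1\times N_2$ and $R=A\oplus N$, with $A$ acting on $N$ through $k$.

Then $[R,R]=[A,A]\oplus[N,N]$, and $[N,N]$ is central in this Lie ring. So some automorphism sends $[a,b]$ to $[c,d]$. Standard maps preserve the relation $x^2=0$. But $[a,b]^2=0$ and $[c,d]^2\ne0$, so this automorphism is not standard.

**A quotient of degree 2.** There are a field $k$ and a homomorphism $\sigma:A\to M_2(k)$ whose image spans $M_2(k)$. Put
$$T=k\langle u,v\rangle/(u,v)^3,\qquad N=M_2((u,v))\subseteq M_2(T),\qquad R=A\oplus N,$$
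with $A$ acting through $\sigma$. Extend $\sigma$ to $R\to M_2(T)$.

Grade $R$ by degree in $u,v$. The degree 1 part of $[R,R]$ is $\mathfrak{sl}_2u+\mathfrak{sl}_2v$. Its degree 2 part contains $\mathfrak{sl}_2w$ for each word $w$ of length 2.

Let $c^*=\operatorname{tr}(c)-c$ be the adjugate of $c\in M_2(k)$. Define $\theta:R\to R$ to be zero in degrees 0 and 1 and on $M_2(k)u^2+M_2(k)v^2$, and put
$$\theta(c\,uv+d\,vu)=(c+d^*)u^2 .$$
Then $\theta^2=0$, $\theta$ commutes with $\operatorname{ad}A$, and $\theta([R,R])\subseteq\mathfrak{sl}_2u^2$. For traceless $a,b$ we have $(ba)^*=ab$, so $\theta[au,bv]=0$. Hence $\varphi=1+\theta$ is an automorphism of $[R,R]$.

Suppose that $\varphi=\psi_1-\psi_2$ is standard. The orthogonal idempotents $\sigma\psi_1(1)$ and $\sigma\psi_2(1)$ commute with $\sigma([R,R])$, which generates $M_2(T)$ over $k$. They are therefore central. Since $T$ is local, one of them is zero. So $\sigma\varphi$ is the restriction of a homomorphism or of the negative of an antihomomorphism.

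Take $x=e_{12}u$ and $y=(e_{22}-e_{11})v$. Then $\varphi$ fixes $x$ and $y$, and $xy=e_{12}uv$ lies in $[R,R]$. But $\varphi(xy)=e_{12}(uv+u^2)$ is neither $xy$ nor $-yx$. This contradiction completes the proof of Theorem A. ∎
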